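\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[A short proof of the functional equation for a cubic order]
{Beyond Endoscopy for $\mathrm{GL}_3(\mathbb{Q})$: A short proof of the
functional equation for a cubic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

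\subjclass[2020]{11F66, 11F72, 11R54}

\begin{abstract}
In their work on Beyond Endoscopy for $\mathrm{GL}_3(\Q)$, Deng and Espinosa
attach to a cubic order an $L$-function, defined as a weighted sum over its
overorders. Lee proved its functional equation for Gorenstein orders by
enumerating the overorders for each splitting type. A second proof follows from
Deng and Espinosa's comparison with Yun's zeta function. We give a short proof
that needs neither the enumeration nor the comparison. Locally, the overorders
of a given index form one color class of a finite tree. Counting its vertices
and edges leads to a recursion for the local factor whose coefficients are
invariant under $s\mapsto 1-s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Langlands' Beyond Endoscopy \cite{Lan} proposes to detect functorial transfers
by averaging the trace formula. Before such an average can be taken, the
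contribution of the trivial representation has to be located on the geometric
side and removed. Altu\u{g} \cite{Alt} did this for $\mathrm{GL}_2(\Q)$, and
Deng and Espinosa \cite{DE1} for $\mathrm{GL}_3(\Q)$. Both works express the
elliptic terms through $L$-functions of orders, and both use a functional
equation to prepare these terms for Poisson summation.

For cubic orders, this functional equation is a theorem of Lee \cite{Lee}. Our
purpose is to give a short and self-contained proof of it.

\subsection{A brief review of earlier work}

The function in question is the following.

\begin{definition}[{\cite[Definition 12]{DE1}}]\label{def:L}
Let $E$ be a cubic number field with $r_1$ real and $r_2$ complex places, and
let $R$ be an order of $E$ with absolute discriminant $D_R$. Put
\[
L(s,R)=\sum_{R\subset\cO\subset\cO_E}h_\cO(s)L_\cO(s)[\cO:R]^{1-2s},
\]
a sum over orders, with $h_\cO$ and $L_\cO$ as in Definition \ref{def:weights}.
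The completed function is
\[
\Lambda(s,R)=D_R^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1-1}
\bigl((2\pi)^{1-s}\Gamma(s)\bigr)^{r_2}L(s,R).
\]
\end{definition}

Deng and Espinosa originally derived the functional equation from their
Conjecture A. It asserts that, for Gorenstein $R$, the product
$L(s,R)\zeta_\Q(s)$ is the zeta function $J_R(s)$ of Yun \cite{Yun}. We know of
two unconditional proofs.

Lee \cite{Lee} starts from the classification of overorders by Cho, Hong and
Lee \cite{CHL}. For each of the five splitting types of a prime, he sums over
the resulting lists and rearranges the sums into an explicit formula. He then
verifies the symmetry of these formulas.

Deng and Espinosa \cite{DE2} later proved Conjecture A itself, so that the
functional equation follows from Yun's. They decompose the overorder sum by
means of binary cubic forms, count ideals by means of Hermite normal forms, and
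match the two recursions that result \cite[Sections 3--9]{DE2}.

\subsection{Main Theorem: the functional equation}

We reprove Lee's theorem in full.

\begin{theorem}[Theorem \ref{thm:main}]
Every Gorenstein order $R$ in a cubic number field satisfies
$\Lambda(s,R)=\Lambda(1-s,R)$.
\end{theorem}

The proof uses no result of \cite{Lee}, \cite{CHL}, \cite{DE1}, \cite{DE2} or
\cite{Yun}, and no parametrization of cubic rings. Its outside inputs are the
textbook facts stated in Section \ref{sec:notation}. It does not reprove
Conjecture A.

\subsection{The strategy of the proof}

Fix a prime $p$ and put $x=p^{-s}$ and $y=p^{s-1}$, so that $s\mapsto1-s$
exchanges $x$ and $y$. We must show that a normalized local factor $\Phi(A)$,
where $A=R\otimes\Z_p$, is invariant under this exchange. The only substantial
case is $A=\Z_p[\theta]$ with $\theta$ nilpotent modulo $p$.

In that case we compare the orders containing $\theta$ with those containing
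$\theta/p$, without listing either family. Take the members of the first family
of index $p^m$ in the maximal order, and those of the second of index
$p^{m-1}$. Joined by inclusion, they form a tree
(Proposition \ref{prop:tree}). A tree has one more vertex than it has edges, and
this count, together with two simple bijections, gives
\[
\Phi(A)=H_n-a\,xy\,H_{n-1}+b\,(xy)^2H_{n-2}+xy\,\Phi(\Z_p[\theta/p]).
\]
Here $p^n$ is the index of $A$, the integers $a,b$ depend only on the splitting
type of $p$, and $H_k=x^k+x^{k-1}y+\dots+y^k$. The last term is absent if
$\theta/p$ is not integral. The symmetry follows by induction on $n$. The
splitting type enters only through the table in Lemma \ref{lem:table}.

Several ingredients come from earlier work. The reduction to local factors is
that of \cite[Section 3]{Lee}. The division into cases according to $A/pA$, and
the induction from $\Z_p[\theta]$ to $\Z_p[\theta/p]$, also organize
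\cite{DE2}. Lemma \ref{lem:orders}(1) is a known description of non-Gorenstein
cubic rings (see \cite[Section 5]{GGS}). Counting inclusions of index $p$
between cubic rings is a device of \cite{BST}, and the invariants $r$ and $e$
below govern the subring recursion in \cite[Section 4]{OD}. Subtrees of the
Bruhat--Tits tree are a standard tool for quaternion orders (see, e.g.,
\cite{AC}). Finally, the variables $x,y$ and the shape of the recursion were
suggested by the $(3,N)$ rational $q,t$-Catalan polynomials \cite{GM},
\cite{KL}, which obey it with $a=b=0$. What we add is
Proposition \ref{prop:tree} and the direct passage from it to a symmetric
recursion.

\section{Notation and Preliminaries}\label{sec:notation}

For an order $R$ of a cubic number field $E$, we write $R_p=R\otimes\Z_p$ and
$E_p=E\otimes\Q_p$. In local arguments, $p$ is any prime and $K$ is an \'etale
cubic $\Q_p$-algebra with maximal order $\cO_K$.
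\begin{itemize}
\item An order of $K$ is a $\Z_p$-subalgebra $B\subset\cO_K$ of finite index.
We define $S(B)$ by $[\cO_K:B]=p^{S(B)}$. An overorder of $B$ is an order
containing $B$.
\item $\langle u_1,\dots,u_k\rangle$ is the $\Z_p$-span of $u_1,\dots,u_k\in K$.
\item We put $x=p^{-s}$ and $y=p^{s-1}$, so that $pxy=1$.
\item We put $H_k=\sum_{i=0}^kx^{k-i}y^i$ for $k\ge0$, and $H_{-1}=0$. Thus
\begin{equation}\label{eq:H}
H_k=x^k+yH_{k-1}\qquad(k\ge0).
\end{equation}
\end{itemize}

We use the following standard facts.
\begin{itemize}
\item[(F1)] For a number field $F$ of discriminant $\Delta_F$ and signature
$(r_1,r_2)$, the function
\[
\Lambda_F(s)=|\Delta_F|^{s/2}\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}
\bigl((2\pi)^{1-s}\Gamma(s)\bigr)^{r_2}\zeta_F(s)
\]
is meromorphic and invariant under $s\mapsto1-s$ \cite[Chapter VII, \S5]{Neu}.

\item[(F2)] Take the homothety classes of lattices in $\Q_p^2$ as vertices, and
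join two classes if they have representatives $M\subset M'$ with $[M':M]=p$.
This graph is a tree, the Bruhat--Tits tree
\cite[Chapter II, \S1.1, Theorem 1]{Ser}.

\item[(F3)] An order $B$ of $K$ is Gorenstein if and only if $B/pB$ is, that is,
if and only if every local factor of $B/pB$ has a simple socle. If $R$ is
Gorenstein, then so is $R/pR$, and hence so is $R_p$
\cite[Proposition 3.1.19 and Theorem 3.2.10]{BH}.
\end{itemize}

\section{The $L$-function and its local factors}

\begin{definition}[{\cite[Definitions 8--10]{DE1}}]\label{def:weights}
For an order $B$ of $K$, put
\[
L_B(s)=(1-p^{-s})\prod_{\fm}\bigl(1-[B:\fm]^{-s}\bigr)^{-1},
\]
where $\fm$ runs over the maximal ideals of $B$. Put $h_B(s)=1$ if $B$ is
Gorenstein, and $h_B(s)=1+p^{1-s}$ if it is not. For an order $\cO$ of $E$, put
$L_\cO=\prod_pL_{\cO_p}$ and $h_\cO=\prod_ph_{\cO_p}$.
\end{definition}

Maximal orders are Gorenstein, so $h_{\cO_E}L_{\cO_E}=\zeta_E/\zeta_\Q$. Every
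other $h_\cO L_\cO$ differs from this in finitely many Euler factors. All
identities below are identities of meromorphic functions of $s$.

\begin{definition}\label{def:Phi}
The \emph{weight} of an order $B$ of $K$ is $w(B)=h_B(s)L_B(s)$. The
\emph{local factor} of an order $A$ of $K$ is
\[
\Phi(A)=\sum_{A\subset B\subset\cO_K}
\frac{w(B)}{w(\cO_K)}\,x^{S(A)-S(B)}y^{S(B)},
\]
where $B$ runs over the overorders of $A$. In particular $\Phi(\cO_K)=1$.
\end{definition}

The function $\tilde L_p(s,R)$ of \cite{Lee} is $p^{S(R_p)}\Phi(R_p)$.

\begin{proposition}\label{prop:euler}
For every order $R$ of $E$,
\[
\Lambda(s,R)=[\cO_E:R]\,\frac{\Lambda_E(s)}{\Lambda_\Q(s)}
\prod_{p\mid[\cO_E:R]}\Phi(R_p).
\]
\end{proposition}

\begin{proof}
A subgroup of $\cO_E/R=\bigoplus_p\cO_{E_p}/R_p$ is the sum of its $p$-parts,
and a lattice between $R$ and $\cO_E$ is a ring exactly when all of its
completions are. So $\cO\mapsto(\cO_p)_p$ is a bijection from the overorders of
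$R$ to the families of overorders of the $R_p$, and
$[\cO:R]=\prod_p[\cO_p:R_p]$. Hence
\[
L(s,R)=\frac{\zeta_E(s)}{\zeta_\Q(s)}\prod_{p\mid[\cO_E:R]}\
\sum_{B\supset R_p}\frac{w(B)}{w(\cO_{E_p})}[B:R_p]^{1-2s}.
\]
Now multiply by the gamma factors and by
$D_R^{s/2}=|\Delta_E|^{s/2}\prod_pp^{S(R_p)s}$. The formula follows because,
for $n=S(R_p)$ and $m=S(B)$,
\[
p^{ns}[B:R_p]^{1-2s}=p^{ns+(n-m)(1-2s)}=p^nx^{n-m}y^m.\qedhere
\]
\end{proof}

\section{A recursion for the local factor $\Phi(A)$}

Throughout this section, all orders are orders of $K$.

\subsection{The weight of an order}

For an order $B$, let $r(B)$ be the number of orders of index $p$ in $B$. Let
$e(B)$ be the number of idempotents $\varepsilon\in B$ of rank one, meaning that
$\dim_{\Q_p}\varepsilon K=1$.

\begin{lemma}\label{lem:table}
Every order $B$ has one of the following six types.
\[
\renewcommand{\arraystretch}{1.2}
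\begin{array}{c|c|c|c|c}
\text{type}&B/pB&r(B)&e(B)&w(B)\\ \hline
(1\ 1\ 1)&\F_p\times\F_p\times\F_p&3&3&(1-x)^{-2}\\
(1\ 2)&\F_p\times\F_{p^2}&1&1&(1-x^2)^{-1}\\
(3)&\F_{p^3}&0&0&(1+x+x^2)^{-1}\\ \hline
(1\ 1^2)&\F_p\times\F_p[T]/(T^2)&2&1&(1-x)^{-1}\\
(1^3)&\F_p[T]/(T^3)&1&0&1\\
(0)&\F_p[T,U]/(T,U)^2&p+1&0&1+px
\end{array}
\]
The first three types occur only for $B=\cO_K$. The non-Gorenstein orders are
those of type $(0)$.
\end{lemma}

\begin{proof}
The algebra $B/pB$ is a product of local algebras. A local algebra of dimension
at most $3$ that is not a field has residue field $\F_p$, so it is
$\F_p[T]/(T^2)$, $\F_p[T]/(T^3)$ or $\F_p[T,U]/(T,U)^2$. This gives the six
types. By (F3), only the last is not Gorenstein, and the column $w(B)$ follows.
In the first three types the discriminant of $B$ is a unit, so $B=\cO_K$.

Idempotents lift uniquely from $B/pB$ to $B$, with the same rank. This gives
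$e(B)$. Finally, $r(B)$ is the number of two-dimensional subalgebras of $B/pB$.
The field $\F_{p^3}$ has none. In the other types, fix an ideal $I$ of
codimension one. The subalgebras in question are the $\F_p\oplus\ell$, where
$\ell\subset I$ is a line spanned by an idempotent or by an element of square
zero. Counting these lines gives $r(B)$.
\end{proof}

Define integers $a$ and $b$ by
\[
w(\cO_K)^{-1}=1-ax+bx^2.
\]
For $\cO_K$ of the first five types, in the order listed, $b=1,-1,1,0,0$. Put
$\nu(B)=1$ if $B$ has type $(0)$, and $\nu(B)=0$ otherwise. The table gives two
expressions for the weight:
\begin{align}
1+e(B)\frac{x}{1-x}+\nu(B)\,px&=w(B)\qquad\text{if }B\ne\cO_K,\label{eq:w1}\\
1+(r(C)-1)x+e(C)\frac{x^2}{1-x}&=
\begin{cases}
w(C)&\text{if }C\ne\cO_K,\\
(1-bx^3)\,w(\cO_K)&\text{if }C=\cO_K.
\end{cases}\label{eq:w2}
\end{align}
Indeed, in the last three types both left-hand sides are $(1-x)^{-1}$, $1$ and
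$1+px$. In the first three types the left-hand side of \eqref{eq:w2} is
$\frac{1+x+x^2}{1-x}$, $\frac{1-x+x^2}{1-x}$ and $1-x$.

The next lemma describes the orders with $\nu\ne0$ and those with $e\ne0$.

\begin{lemma}\label{lem:orders}
\leavevmode
\begin{enumerate}
\item The map $C\mapsto\Z_p+pC$ is a bijection from the set of all orders to
the set of orders of type $(0)$. The order $\Z_p+pC$ has index $p^2$ in $C$,
and its maximal ideal is $pC$.
\item Let $\varepsilon\in K$ be an idempotent of rank one. The orders containing
$\varepsilon$ are the $N_m=\langle1,\varepsilon\rangle+p^m\cO_K$ with $m\ge0$,
and $S(N_m)=m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $B=\Z_p+pC$. Then $pC$ is an ideal of index $p$ in $B$, so $[C:B]=p^2$.
Since $(pC)^2\subset pB$, the order $B$ has type $(0)$ and maximal ideal $pC$.
In particular $B$ determines $C$.

Conversely, let $B$ have type $(0)$. Its maximal ideal $\fm$ is not principal,
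and $\fm^2\subset pB$. Suppose that $u,v\in\fm$ and $uv\notin p\fm$. Then
$uv\in pB^\times$, so $u\in K^\times$ and $u\fm\subset pB=uvB$. This forces
$\fm=vB$, a contradiction. Hence $\fm^2\subset p\fm$, so $C=p^{-1}\fm$ is an
order, and $B=\Z_p+pC$.

(2) Write $K=\Q_p\times K'$ with $\varepsilon=(1,0)$. Then
$\cO_K/\langle1,\varepsilon\rangle\cong\cO_{K'}/\Z_p\cong\Z_p$. So the $N_m$ are
the only submodules of finite index in $\cO_K$ that contain $1$ and
$\varepsilon$, and $N_m$ has index $p^m$. Each is a ring, being the sum of a
subring and an ideal.
\end{proof}

\subsection{A tree of overorders}\label{sec:tree}

Let $A\ne\cO_K$ have type $(1^3)$, and put $n=S(A)$. Choose $\theta\in A$
lifting $T$. Then $A=\Z_p[\theta]=\langle1,\theta,\theta^2\rangle$ by Nakayama's
lemma, and $\theta^3\in pA$. Define two families of orders:
\[
\cB_m=\{B:\theta\in B,\ S(B)=m\},\qquad
\cC_m=\{C:\theta/p\in C,\ S(C)=m\}.
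\]
For every order $C$,
\begin{equation}\label{eq:C}
\theta/p\in C\iff A\subset\Z_p+pC.
\end{equation}
Indeed, if $\Z_p+pC$ contains $A$, then its maximal ideal $pC$ contains
$\theta^3$, and therefore $\theta$. The other implication is clear. It follows
that both families are finite and that $\cC_m$ is empty unless $0\le m\le n-2$.

We now sum each of the three terms of \eqref{eq:w1} over $\cB_m$. The constant
term is the essential one.

\begin{proposition}\label{prop:tree}
Let $1\le m\le n$. Let $\cT$ be the graph with vertex set
$\cB_m\sqcup\cC_{m-1}$ in which $B\in\cB_m$ is joined to $C\in\cC_{m-1}$ when
$B\subset C$. Then $\cT$ is a nonempty tree, and
\begin{equation}\label{eq:count1}
\#\cB_m=1+\sum_{C\in\cC_{m-1}}(r(C)-1).
\end{equation}
\end{proposition}

\begin{proof}
An order of index $p$ in $C\in\cC_{m-1}$ contains $\Z_p+pC$, so it lies in
$\cB_m$ by \eqref{eq:C}. Thus $C$ has exactly $r(C)$ neighbors, and $\cT$ has
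$\sum_Cr(C)$ edges. So \eqref{eq:count1} says that $\cT$ has one more vertex
than it has edges, and it suffices to prove the first assertion.

\smallskip\noindent
\textbf{There are no cycles.}
An order $M$ is determined by the lattice $M/\Z_p$, which has index $p^{S(M)}$
in $\cO_K/\Z_p\cong\Z_p^2$. Scaling a lattice by $p^k$ multiplies its index by
$p^{2k}$, while $S$ takes only the values $m$ and $m-1$ on $\cT$. So distinct
vertices give distinct homothety classes, and $\cT$ is a subgraph of the tree
in (F2).

\smallskip\noindent
\textbf{There is a vertex.}
The orders $M_k=A+p^k\cO_K$, for $k\ge0$, decrease from $\cO_K$ to $A$. Choose
$k$ with $S(M_k)<m\le S(M_{k+1})$. If $S(M_{k+1})=m$, then $M_{k+1}\in\cB_m$.
Otherwise $[M_k:M_{k+1}]\ge p^2$. But $M_{k+1}$ contains $\Z_p+pM_k$, which has
index $p^2$ in $M_k$. So $\Z_p+pM_k=M_{k+1}\supset A$ and $S(M_k)=m-1$. By
\eqref{eq:C}, $M_k\in\cC_{m-1}$.

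\smallskip\noindent
\textbf{The graph is connected.}
If some $C\in\cC_{m-1}$ has $r(C)=0$, then $C=\cO_K$ by Lemma \ref{lem:table}.
In that case $m=1$ and $C$ is the only vertex. Otherwise every $C$ has a
neighbor, and it suffices to connect two distinct vertices $B,B'\in\cB_m$.

The lattices $B/\Z_p$ and $B'/\Z_p$ have the same index in $\cO_K/\Z_p$. By the
elementary divisor theorem, there are $u\in B$, $v\in B'$ and $d\ge1$ with
\[
B=\langle1,u,p^dv\rangle,\qquad B'=\langle1,p^du,v\rangle.
\]
Write $uv=\alpha+\beta u+\gamma v$ with $\alpha,\beta,\gamma\in\Q_p$. From
$p^duv\in B$ we get $\gamma\in\Z_p$, and from $p^duv\in B'$ we get
$\beta\in\Z_p$. Then $\alpha\in\cO_K\cap\Q_p=\Z_p$. For $0\le i,j\le d$, put
\[
M_{i,j}=\langle1,p^iu,p^jv\rangle=\Z_p+p^iB+p^jB'.
\]
This lattice contains $(p^iu)^2\in p^iB$ and $(p^jv)^2\in p^jB'$. It contains
$p^{i+j}uv$ because $\alpha,\beta,\gamma\in\Z_p$. So it is an order. Moreover
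$M_{i,j}\supset M_{d,d}=B\cap B'\supset A$ and $S(M_{i,j})=m+i+j-d$.

If $i+j=d$, it follows that $M_{i,j}\in\cB_m$. If $i+j=d-1$, then
$\Z_p+pM_{i,j}=M_{i+1,j+1}\supset A$, so $M_{i,j}\in\cC_{m-1}$. Therefore
\[
B=M_{0,d}\subset M_{0,d-1}\supset M_{1,d-1}\subset\dots
\subset M_{d-1,0}\supset M_{d,0}=B'
\]
is a path in $\cT$.
\end{proof}

\begin{lemma}\label{lem:counts}
For $1\le m\le n$,
\begin{equation}\label{eq:count2}
\sum_{B\in\cB_m}e(B)=\sum_{C\in\cC_{m-1}}e(C)
\qquad\text{and}\qquad
\sum_{B\in\cB_m}\nu(B)=\#\cC_{m-2}.
\end{equation}
\end{lemma}

\begin{proof}
The second identity follows from Lemma \ref{lem:orders}(1) and \eqref{eq:C}.
For the first, we compare the contributions of each idempotent $\varepsilon$ of
rank one. By Lemma \ref{lem:orders}(2), we must show that $\theta\in N_m$ if and
only if $\theta\in pN_{m-1}$. One implication holds because
$pN_{m-1}\subset N_m$. For the other, let
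$\theta\equiv\alpha+\beta\varepsilon\pmod{p^m\cO_K}$ with
$\alpha,\beta\in\Z_p$. The image of $\theta$ in $\cO_K/p\cO_K$ is nilpotent and
lies in $\F_p\oplus\F_p\varepsilon\cong\F_p\times\F_p$, so it is zero. Hence $p$
divides $\alpha$ and $\beta$, and $\theta\in pN_{m-1}$.
\end{proof}

\subsection{The recursion}

By Lemma \ref{lem:table}, a non-maximal Gorenstein order has type $(1\ 1^2)$ or
$(1^3)$.

\begin{theorem}\label{thm:recursion}
Let $A\ne\cO_K$ be a Gorenstein order, and put $n=S(A)$.
\begin{enumerate}
\item If $A$ has type $(1\ 1^2)$, then $\Phi(A)=H_n-b\,xy\,H_{n-1}$.
\item If $A$ has type $(1^3)$ and $\theta$ is as in Section \ref{sec:tree}, then
\[
\Phi(A)=H_n-a\,xy\,H_{n-1}+b\,(xy)^2H_{n-2}+xy\,\Phi'.
\]
Here $\Phi'=0$ if $\theta/p\notin\cO_K$. Otherwise $\Phi'=\Phi(A')$, where
$A'=\Z_p[\theta/p]$ is a Gorenstein order with $S(A')=n-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
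(1) The order $A$ contains an idempotent of rank one, so its overorders are
$N_0,\dots,N_n$ by Lemma \ref{lem:orders}(2). For $m\ge1$ the order $N_m$ is not
maximal and has $e(N_m)>0$, so $w(N_m)=(1-x)^{-1}$. Since $e(\cO_K)>0$, the
table also gives $w(\cO_K)^{-1}=(1-x)(1-bx)$. By \eqref{eq:H},
\[
\Phi(A)=x^n+(1-bx)\,yH_{n-1}=H_n-b\,xy\,H_{n-1}.
\]

(2) Let $\cC=\bigcup_m\cC_m$. If $\theta/p\notin\cO_K$, then $\cC$ is empty.
Otherwise $\cC$ is the set of overorders of
$A'=\langle1,\theta/p,\theta^2/p^2\rangle$, and $[A':A]=p^3$. The algebra
$A'/pA'$ is generated by one element, so $A'$ is not of type $(0)$ and is
therefore Gorenstein. Put $z=y/x$, so that $pxz=1/x$. In both cases,
Definition \ref{def:Phi} gives
\begin{equation}\label{eq:Phiz}
\Phi(A)=\frac{x^n}{w(\cO_K)}\sum_{B\supset A}w(B)z^{S(B)},\qquad
\Phi'=\frac{x^{n-3}}{w(\cO_K)}\sum_{C\in\cC}w(C)z^{S(C)}.
\end{equation}

Expand $w(B)$ by \eqref{eq:w1}, and apply \eqref{eq:count1} and
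\eqref{eq:count2}:
\begin{align*}
&\sum_{m=1}^nz^m\sum_{B\in\cB_m}w(B)\\
&\qquad=\sum_{m=1}^nz^m+\sum_{C\in\cC}z^{S(C)+1}
\Bigl(r(C)-1+e(C)\frac{x}{1-x}+pxz\Bigr)\\
&\qquad=\sum_{m=1}^nz^m+\frac zx\sum_{C\in\cC}z^{S(C)}
\Bigl(1+(r(C)-1)x+e(C)\frac{x^2}{1-x}\Bigr)\\
&\qquad=\sum_{m=1}^nz^m+\frac zx
\Bigl(\sum_{C\in\cC}w(C)z^{S(C)}-bx^3w(\cO_K)\Bigr).
\end{align*}
The last step uses \eqref{eq:w2} and the fact that $\cO_K\in\cC$ whenever
$b\ne0$. To see the latter, note that if $b\ne0$, then $\cO_K/p\cO_K$ is
reduced, so $\theta^3\in p\cO_K$ implies $\theta\in p\cO_K$.

Now add the term $w(\cO_K)$ for $B=\cO_K$ and multiply by $x^n/w(\cO_K)$. By
\eqref{eq:Phiz},
\[
\Phi(A)=x^n+(1-ax+bx^2)\,yH_{n-1}+xy\,\Phi'-bx^{n+1}y.
\]
This is the stated formula, because $x^n+yH_{n-1}=H_n$ and
$x^2y(H_{n-1}-x^{n-1})=(xy)^2H_{n-2}$ by \eqref{eq:H}.
\end{proof}

\begin{example}
Let $K$ be the unramified cubic field, with $\cO_K=\Z_p[\xi]$. Let
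$A=\Z_p[p\xi]$, so that $n=3$, $A'=\cO_K$ and $(a,b)=(-1,1)$. By
\eqref{eq:count1}, the overorders of $A$ are $\cO_K$, $\Z_p+p\cO_K$ and $A$.
Definition \ref{def:Phi} and the relation $pxy=1$ give
\begin{align*}
\Phi(A)&=x^3+(1+x+x^2)\bigl((1+px)xy^2+y^3\bigr)\\
&=H_3+xyH_2+(xy)^2H_1+xy,
\end{align*}
in agreement with Theorem \ref{thm:recursion}. In the same way,
$\Phi(\Z_p+p\cO_K)=H_2+xyH_1+(xy)^2+y$. This is not invariant under
$s\mapsto1-s$, so the Gorenstein hypothesis cannot be dropped from
Theorem \ref{thm:local} below.
\end{example}

\section{Functional equation for a Gorenstein cubic order}

\begin{theorem}\label{thm:main}
Every Gorenstein order $R$ in a cubic number field $E$ satisfies
\[
\Lambda(s,R)=\Lambda(1-s,R).
\]
\end{theorem}

\begin{proof}
Consider the formula of Proposition \ref{prop:euler}. The quotient
$\Lambda_E/\Lambda_\Q$ is invariant under $s\mapsto1-s$ by (F1). Each $R_p$ is
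Gorenstein by (F3), so each $\Phi(R_p)$ is invariant by the following theorem.
\end{proof}

\begin{theorem}\label{thm:local}
For every Gorenstein order $A$ of an \'etale cubic $\Q_p$-algebra, $\Phi(A)$ is
invariant under $s\mapsto1-s$.
\end{theorem}

\begin{proof}
We use induction on $S(A)$. If $S(A)=0$, then $\Phi(A)=1$. Otherwise
Theorem \ref{thm:recursion} applies. The substitution $s\mapsto1-s$ exchanges
$x$ and $y$, so it fixes $xy$ and every $H_k$. In case (2) it also fixes
$\Phi'$, which is either zero or the local factor of a Gorenstein order $A'$
with $S(A')<S(A)$. Hence it fixes $\Phi(A)$.
\end{proof}

\end{document}
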